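\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cZ}{\mathcal Z}
\newcommand{\Cz}{\mathbb C}
\newcommand{\Nz}{\mathbb N}
\newcommand{\Rz}{\mathbb R}
\newcommand{\Tz}{\mathbb T}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\QT}{\operatorname{QT}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{A short proof of C*-selflessness and $\mathcal Z$-stability for Thompson's group $F$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bruce and Geffen that the reduced C*-algebra of Thompson's group $F$ is $\cZ$-stable and selfless. A Jordan--Wigner formula replaces equivariant $\cZ$-stability, and an average over the dual action replaces Rokhlin towers.
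\end{abstract}

\maketitle

\section{Introduction}

OpenAI has shown that Thompson's group $F$ is not amenable \cite{OAIF} (for an exposition, see \cite{KL}), and that a separable unital C*-algebra is $\cZ$-stable precisely when its central sequence algebra has no characters \cite{OAIC}. Building on these two papers, Bruce and Geffen \cite{BG} obtained the following theorems. This note proves both by shorter and more elementary arguments.

\begin{theorem}[Bruce--Geffen]\label{thm:Z}
There is an isomorphism $C_\lambda^*(F)\cong C_\lambda^*(F)\otimes\cZ$.
\end{theorem}

\begin{theorem}[Bruce--Geffen]\label{thm:selfless}
With respect to its canonical trace, $C_\lambda^*(F)$ is selfless.
\end{theorem}

\subsection*{Operator algebras of Thompson's group}
Jolissaint used elements supported near an endpoint of $[0,1]$ to show that the factor $L(F)$ is McDuff \cite{Jol}. That result is independent of the amenability problem. The two theorems above are not: the reduced C*-algebra of an amenable group has a character, which rules out both conclusions. Le Boudec and Matte Bon showed that nonamenability of $F$ is equivalent to simplicity of $C_\lambda^*(F)$ \cite{LBMB}.

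\subsection*{Selflessness and comparison}
Selflessness is due to Robert \cite{Rob1}. It has been established for the reduced C*-algebras of free groups \cite{AGKP}, of acylindrically hyperbolic groups with trivial finite radical \cite{Oz}, and of Thompson's groups $T$ and $V$ \cite{Ari}. Ozawa showed that a simple, unital, monotracial, $\cZ$-stable C*-algebra is selfless if it is exact \cite[Theorem~3]{Oz}. Exactness is not available for $F$, and quasitraces on general C*-algebras need not be traces \cite{OAIQ}. Thus Theorem~\ref{thm:selfless} needs a separate argument about quasitraces. To our knowledge, \cite{BG} contains the only earlier proof of either theorem.

\subsection*{Outline of the proof of Theorem~\ref{thm:Z}}
Near $0$, the group $F$ contains a sequence of commuting copies of itself, shifted by an inner automorphism $\sigma$. Almost $\sigma$-invariant elements built from distant copies are almost central (Lemma~\ref{lem:central}). This observation comes from \cite[proof of Proposition~3.3]{BG}, and its von Neumann algebraic form goes back to \cite{Jol}. Bruce and Geffen apply it to almost invariant copies of $\cZ$. To obtain these they use simplicity of $C_\lambda^*(F)$, a corollary of the character criterion, equivariant $\cZ$-stability of the Bernoulli shift \cite{GL}, Szab\'o's equivariant McDuff theorem \cite{Sz}, and the Choi--Effros lifting theorem.

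We need only almost invariant elements of square zero, and these can be written down. If $x^2=0$ and $x$ anticommutes with a unitary $u$, then any $n$ consecutive shifts of
\[
u\,\sigma(u)\cdots\sigma^{n-1}(u)\,\sigma^n(x)
\]
anticommute with one another and with one another's adjoints. Their sum, divided by $\sqrt n$, is therefore bounded, has square zero, and is almost invariant (Proposition~\ref{prop:JW}). Nonamenability provides enough pairs $(x,u)$ to exclude characters on the central sequence algebra, and the character criterion finishes the proof. The corollary of the criterion used in \cite{BG} would also suffice (Remark~\ref{rem:corollary}).

The string of unitaries is the device of Jordan and Wigner \cite{JW}, cut to a fixed length so that it is compatible with the shift. Similar anticommutation patterns define the binary shifts of Powers \cite{Pow}. The use of fermions to study approximate invariance under a tensor shift goes back to work of Bratteli, Kishimoto, R{\o}rdam and St{\o}rmer on the CAR algebra \cite{BKRS}.

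\subsection*{Outline of the proof of Theorem~\ref{thm:selfless}}
We follow \cite{BG} in reducing the theorem, by results of R{\o}rdam and Robert, to the linearity of every quasitrace $q$ on $C_\lambda^*(F)$. Linearity on $C_\lambda^*(F')$, where $F'=[F,F]$, comes from their argument with commuting conjugates \cite[Lemma~4.1]{BG}, which we shorten by conjugating with powers of one element (Lemma~\ref{lem:commutator}).

The new step is the passage from $F'$ to $F$. In \cite[Sections~4.2--4.4]{BG} this takes two Bernoulli subalgebras, a continuous Rokhlin lemma, an exact matrix factorisation and a remainder estimate. Here, one matrix inequality shows that the average of $q$ over the dual group of $F/F'$ is a trace (Lemma~\ref{lem:average}). The matrix over $C_\lambda^*(F')$ that appears is the usual F{\o}lner compression, as in \cite{BO} and \cite[Section~4.3]{BG}. Since the traces form a face of the quasitraces, $q$ is then a trace itself.

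\subsection*{Declaration on the use of AI}
The arguments and text of this note were produced by the language model Claude. They have not been checked by a human.

\section{Preliminaries}

\subsection{The group $F$}\label{subsec:F}
The elements of $F$ are the piecewise linear increasing homeomorphisms of $[0,1]$ whose finitely many breakpoints are dyadic and whose slopes are powers of $2$. For $H\leq F$ we regard $C_\lambda^*(H)$ as a unital subalgebra of $C_\lambda^*(F)$. We write $\lambda_g$ for the canonical unitaries and $\tau$ for the canonical trace.

By \cite[Theorem~4.1]{CFP}, the homomorphism
\[
\varphi\colon F\to\Zz^2,\qquad \varphi(g)=(\log_2g'(0),\log_2g'(1)),
\]
is onto and has kernel $F'$. So the elements of $F'$ are those that act trivially near $0$ and $1$. For an interval $J$, let $F_J$ be the subgroup acting trivially outside $J$. If $J$ has dyadic endpoints and its length is a power of $2$, then $F_J\cong F$ \cite[Lemma~4.4]{CFP}.

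Let $s\in F$ be given by $t/2$ on $[0,\frac12]$, by $t-\frac14$ on $[\frac12,\frac34]$, and by $2t-1$ on $[\frac34,1]$. Then $s^k(t)\to0$ as $k\to\infty$ for every $t<1$. Throughout,
\[
I=[\tfrac14,\tfrac12],\qquad A=C_\lambda^*(F),\qquad B=C_\lambda^*(F'),\qquad D=C_\lambda^*(F_I),\qquad \sigma=\operatorname{Ad}\lambda_s.
\]
For $j\geq0$ we have $\sigma^j(D)=C_\lambda^*(F_{2^{-j}I})$. The intervals $2^{-j}I$ have disjoint interiors, so these subalgebras commute pairwise.

Nonamenability of $F$ \cite{OAIF} enters in two ways. First, $D$ has no characters, since a reduced group C*-algebra has a character only if the group is amenable \cite[Theorem~2.6.8]{BO}. Second, $A$ is simple \cite[Corollary~4.2]{LBMB}, and hence $\tau$ is its only tracial state \cite[Theorem~1.3]{BKKO}. The second fact is used only in Subsection~\ref{subsec:end}.

\subsection{Quasitraces}
Let $C$ be a unital C*-algebra. A \emph{$1$-quasitrace} is a map $q\colon C\to\Cz$ that is linear on commutative C*-subalgebras and satisfies $q(x^*x)=q(xx^*)\geq0$ for $x\in C$ and $q(a+ib)=q(a)+iq(b)$ for selfadjoint $a,b$. It is a \emph{quasitrace} if it extends to a $1$-quasitrace on $M_2(C)$, with $C$ placed in the upper left corner. Let $\QT_1(C)$ be the convex set of quasitraces with $q(1)=1$. Its linear members are the tracial states.

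We use four facts due to Blackadar and Handelman \cite{BH}; for (a) and (b), see also \cite[Section~3]{Haa}. Let $q\in\QT_1(C)$.
\begin{itemize}
\item[(a)] The map $q$ is norm continuous, unitarily invariant, and order preserving on selfadjoint elements.
\item[(b)] For each $d$, there is exactly one quasitrace $q_d$ on $M_d(C)$ extending $q$ from the upper left corner. Consequently $q_d([x_{ij}])=\sum_iq(x_{ii})$ if the matrix is positive and diagonal, or if its entries lie in a unital C*-subalgebra on which $q$ is linear.
\item[(c)] If $x_n,y_n\in C$ are selfadjoint contractions with $\|[x_n,y_n]\|\to0$, then $q(x_n+y_n)-q(x_n)-q(y_n)\to0$ \cite[Corollary~II.2.6]{BH}.
\item[(d)] The tracial states form a face of $\QT_1(C)$ \cite[Proposition~II.4.5]{BH}. That is, if $q,q'\in\QT_1(C)$, $0<t<1$, and $tq+(1-t)q'$ is linear, then $q$ is linear.
\end{itemize}

\subsection{The character criterion}
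A bounded sequence $(c_n)$ in $C$ is \emph{central} if $\|[a,c_n]\|\to0$ for all $a\in C$. Fix a free ultrafilter $\omega$ on $\Nz$, and let $C_\omega$ be the norm ultrapower. Central sequences define elements of $C_\omega\cap C'$. The following answers a question of Kirchberg and R{\o}rdam \cite{KR}.

\begin{theorem}[\cite{OAIC}]\label{thm:criterion}
A nonzero separable unital C*-algebra $C$ is $\cZ$-stable if and only if $C_\omega\cap C'$ has no characters.
\end{theorem}

\subsection{Comparison and selflessness}
Let $\rho$ be a faithful tracial state on $C$. The pair $(C,\rho)$ is \emph{selfless} if the diagonal embedding of $C$ in some norm ultrapower extends to a state-preserving $*$-homomorphism on a reduced free product $(C,\rho)*(C_1,\kappa)$, where $C_1\neq\Cz$ and $\kappa$ has faithful GNS representation.

For $q\in\QT_1(C)$ and $a\in(C\otimes\mathcal K)_+$, put $d_q(a)=\lim_nq(a^{1/n})$, using the lower semicontinuous extension of $q$. We say that $C$ has \emph{strict comparison} by a nonempty set $Q\subseteq\QT_1(C)$ if $a$ is Cuntz subequivalent to $b$ whenever $d_q(a)<d_q(b)$ for all $q\in Q$.

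\begin{theorem}[{\cite[Theorem~4.5]{Ror}; see \cite[Paragraph~3.4 and Proposition~5.2]{APTV}}]\label{thm:Rordam}
A simple unital $\cZ$-stable C*-algebra $C$ with $\QT_1(C)\neq\emptyset$ has strict comparison by $\QT_1(C)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.1]{Rob2}}]\label{thm:Robert}
Let $C$ be simple, unital and infinite-dimensional, with a unique tracial state $\rho$. If $C$ has strict comparison by $\{\rho\}$, then $(C,\rho)$ is selfless.
\end{theorem}

\section{From nonamenability to $\cZ$-stability}

\subsection{Local square-zero elements}
The link between characters and square-zero elements is well known; see \cite{RR,KR}. We need a version that also supplies anticommuting unitaries.

\begin{lemma}\label{lem:local}
There are $x_1,\ldots,x_m\in D$ and unitaries $u_1,\ldots,u_m\in D$ such that
\[
x_i^2=0,\qquad u_ix_i=-x_iu_i,\qquad \sum_{i=1}^mx_i^*x_i\geq1.
\]
\end{lemma}

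\begin{proof}
Let $S$ be the set of $x\in D$ that have square zero and anticommute with some unitary of $D$. It is invariant under unitary conjugation, and the unitaries span $D$. Hence the linear span of $DS$ is a two-sided ideal.

Suppose this ideal is proper. Then it is annihilated by an irreducible representation $\pi$. Since $D$ has no characters, there is a selfadjoint $a\in D$ such that the spectrum of $\pi(a)$ has at least two points. Choose $f,g\in C_c(\Rz)$ with disjoint supports such that $\pi(f(a))\neq0$ and $\pi(g(a))\neq0$. Choose a continuous $h\colon\Rz\to\Tz$ equal to $-1$ on the support of $f$ and to $1$ on the support of $g$. Every $x\in f(a)Dg(a)$ satisfies $x^2=0$ and $h(a)x=-x=-xh(a)$, so $x\in S$. Thus $\pi(f(a))\pi(D)\pi(g(a))=0$, which contradicts irreducibility.

Therefore $1=\sum_{i=1}^md_ix_i$ with $d_i\in D$ and $x_i\in S$. This gives $1\leq\|\sum_id_id_i^*\|\sum_ix_i^*x_i$, and it remains to rescale the $x_i$.
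\end{proof}

\subsection{Anticommutation at the endpoint}

\begin{lemma}\label{lem:central}
Let $(c_n)$ be a bounded sequence such that $c_n\in C^*(\sigma^j(D):j\geq n)$ and $\|\sigma(c_n)-c_n\|\to0$. Then $(c_n)$ is central in $A$.
\end{lemma}

\begin{proof}
Let $g\in F$ and put $r=-\log_2g'(0)$. Then $s^{-r}g$ acts trivially near $0$, so it commutes with $F_{2^{-j}I}$ for all large $j$. For large $n$, it follows that
\[
\|\lambda_gc_n\lambda_g^*-c_n\|=\|\sigma^r(c_n)-c_n\|\leq|r|\,\|\sigma(c_n)-c_n\|.
\]
The right side tends to zero, and the $\lambda_g$ span a dense subspace of $A$.
\end{proof}

\begin{proposition}\label{prop:JW}
Let $x\in D$ have square zero and anticommute with a unitary $u\in D$. Then $A$ contains a central sequence $(c_n)$ such that
\begin{equation}\label{eq:CAR}
c_n^2=0,\qquad c_n^*c_n+c_nc_n^*=\frac1n\sum_{j=2n+1}^{3n}\sigma^j(x^*x+xx^*).
\end{equation}
\end{proposition}

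\begin{proof}
Taking adjoints in $uxu^*=-x$ shows that $u$ also anticommutes with $x^*$. Fix $n$, and for $j\geq n$ put
\[
b_j=\sigma^{j-n}(u)\,\sigma^{j-n+1}(u)\cdots\sigma^{j-1}(u)\,\sigma^j(x).
\]
The factors lie in the commuting algebras $\sigma^l(D)$, so
\[
b_j^2=0,\qquad b_j^*b_j=\sigma^j(x^*x),\qquad b_jb_j^*=\sigma^j(xx^*).
\]
Let $j<k\leq j+n$. In $\sigma^j(D)$, the factor of $b_j$ is $\sigma^j(x)$ and that of $b_k$ is $\sigma^j(u)$. In any other $\sigma^l(D)$, either both factors equal $\sigma^l(u)$ or one of them is absent. Hence
\[
b_jb_k+b_kb_j=0,\qquad b_j^*b_k+b_kb_j^*=0.
\]
The same relations hold with $j$ and $k$ interchanged, the second by taking adjoints. Now set
\[
c_n=\frac1{\sqrt n}\sum_{j=2n+1}^{3n}b_j.
\]
The cross terms in $c_n^2$ and in $c_n^*c_n+c_nc_n^*$ cancel, which gives \eqref{eq:CAR}. In particular, $\|c_n\|^2\leq2\|x\|^2$. Since $\sigma(b_j)=b_{j+1}$,
\[
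\|\sigma(c_n)-c_n\|=\frac{\|b_{3n+1}-b_{2n+1}\|}{\sqrt n}\leq\frac{2\|x\|}{\sqrt n}.
\]
Finally, $c_n$ involves only the $\sigma^l(D)$ with $l>n$, so Lemma~\ref{lem:central} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Z}]
Apply Proposition~\ref{prop:JW} to each pair $(x_i,u_i)$ of Lemma~\ref{lem:local}. The resulting central sequences $(c_{i,n})_n$ satisfy
\begin{equation}\label{eq:nochar}
c_{i,n}^2=0,\qquad \sum_{i=1}^m\bigl(c_{i,n}^*c_{i,n}+c_{i,n}c_{i,n}^*\bigr)\geq1.
\end{equation}
A character of $A_\omega\cap A'$ would vanish on their classes by the first relation, and this is impossible by the second. So $A$ is $\cZ$-stable by Theorem~\ref{thm:criterion}.
\end{proof}

\begin{remark}\label{rem:corollary}
Bruce and Geffen use \cite{OAIC} only through its Corollary~1.3: if $P$ is nonzero, separable, unital and has no characters, then $\cZ$ embeds unitally in the minimal tensor power $P^{\otimes\infty}$. That statement is enough here too.

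Let $P\subseteq\ell^\infty(\Nz,A)$ be generated by $1$ and the sequences $(c_{i,n})_n$. By \eqref{eq:nochar}, it has no characters. Its coordinate maps $\pi_n$ take values in $C_\lambda^*(H)$, where $H=\bigoplus_{j\geq0}s^jF_Is^{-j}$. Choose disjoint intervals $J_1,J_2,\ldots\subseteq I$ and isomorphisms $F_I\to F_{J_k}$. Applying the $k$th isomorphism in every summand of $H$ gives an endomorphism $\theta_k$ of $C_\lambda^*(H)$ that commutes with $\sigma$. The groups $\bigoplus_js^jF_{J_k}s^{-j}$ have disjoint supports, so $\bigotimes_k\theta_k\pi_n$ is a unital $*$-homomorphism $P^{\otimes\infty}\to A$. By Lemma~\ref{lem:central}, these maps send each generator, and hence each element, to a central sequence. Restricting them to $\cZ\subseteq P^{\otimes\infty}$ gives $\cZ$-stability by \cite[Theorem~2.2]{TW}.
\end{remark}

\section{Linearity of quasitraces and the proof of selflessness}

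Fix $q\in\QT_1(A)$.

\subsection{The commutator subgroup}

\begin{lemma}\label{lem:commutator}
The restriction of $q$ to $B$ is linear.
\end{lemma}

\begin{proof}
By homogeneity and continuity, it suffices to prove $q(x+y)=q(x)+q(y)$ for selfadjoint contractions $x,y\in\Cz[F']$. The group elements occurring in $x$ and $y$ act trivially outside some interval $K=[\varepsilon,1-\varepsilon]$. Choose $k$ with $s^k(1-\varepsilon)<\varepsilon$. The intervals $s^{kj}(K)$ are then pairwise disjoint, so the algebras $\sigma^{kj}(C^*(x,y))$ commute pairwise. Put
\[
\mu_n(a)=\frac1n\sum_{j=1}^n\sigma^{kj}(a).
\]
For $a\in\{x,y,x+y\}$ this is an average of commuting unitary conjugates of $a$, and so $q(\mu_n(a))=q(a)$. Moreover, $[\mu_n(x),\mu_n(y)]=\frac1n\mu_n([x,y])\to0$. Fact (c) gives the required equality.
\end{proof}

\subsection{Averaging over the dual action}
For $z\in\Tz^2$ and $p\in\Zz^2$, write $z^p=z_1^{p_1}z_2^{p_2}$. Conjugation by diagonal unitaries on $\ell^2(F)$ defines a continuous action $\gamma$ of $\Tz^2$ on $A$ with $\gamma_z(\lambda_g)=z^{\varphi(g)}\lambda_g$. Its average $E(a)=\int_{\Tz^2}\gamma_z(a)\,dz$, for normalised Haar measure, is the canonical conditional expectation onto $B$.

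\begin{lemma}\label{lem:average}
For every $a\in A$, we have $\int_{\Tz^2}q(\gamma_z(a))\,dz=q(E(a))$.
\end{lemma}

\begin{proof}
By continuity and passage to real and imaginary parts, we may take $a\in\Cz[F]$ selfadjoint. It suffices to prove the inequality $\geq$, since we can then apply it to $-a$. Adding a real scalar to $a$ changes both sides equally, so we may also assume $a\geq0$.

Choose $R\in\Nz$ such that $\|\varphi(g)\|_\infty\leq R$ for all $g$ occurring in $a$. For $n>R$, let
\[
\Omega=\{z\in\Tz^2:z_1^n=z_2^n=1\},\qquad \Lambda=\{1,\ldots,n-R\}^2.
\]
For each $p\in\Lambda$, pick $w_p=\lambda_g$ with $\varphi(g)=p$. Consider the matrices
\[
X=\diag\bigl(\gamma_z(a)\bigr)_{z\in\Omega},\qquad V=\frac1n\bigl[\gamma_z(w_p)\bigr]_{z\in\Omega,\;p\in\Lambda}.
\]
If $\|\varphi(g)\|_\infty<n$, then $n^{-2}\sum_{z\in\Omega}\gamma_z(\lambda_g)=E(\lambda_g)$. This applies to every $g$ occurring in $w_p^*w_{p'}$ or in $w_p^*aw_{p'}$, because $\|p-p'\|_\infty<n-R$. Hence
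\[
V^*V=\bigl[E(w_p^*w_{p'})\bigr]_{p,p'\in\Lambda}=1,\qquad V^*XV=\bigl[E(w_p^*aw_{p'})\bigr]_{p,p'\in\Lambda}.
\]
In particular $VV^*\leq1$, and $V^*XV$ is a matrix over $B$ with diagonal entries $w_p^*E(a)w_p$. Add zero columns to $V$ so that it lies in $M_{n^2}(A)$. Facts (a) and (b) and Lemma~\ref{lem:commutator} now give
\[
\sum_{z\in\Omega}q(\gamma_z(a))=q_{n^2}(X)\geq q_{n^2}(X^{1/2}VV^*X^{1/2})=q_{n^2}(V^*XV)=(n-R)^2\,q(E(a)).
\]
Divide by $n^2$. The left side becomes a Riemann sum for the continuous function $z\mapsto q(\gamma_z(a))$, and letting $n\to\infty$ proves the inequality.
\end{proof}

\begin{proposition}\label{prop:linear}
Every $q\in\QT_1(A)$ is a tracial state.
\end{proposition}

\begin{proof}
For a Borel set $U\subseteq\Tz^2$ of measure $|U|>0$, put $q_U=|U|^{-1}\int_Uq\circ\gamma_z\,dz$. The quasitrace axioms are preserved by averaging, so $q_U\in\QT_1(A)$. If $0<|U|<1$, then Lemma~\ref{lem:average} says that
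\[
|U|\,q_U+(1-|U|)\,q_{\Tz^2\setminus U}=q\circ E.
\]
The right side is linear by Lemma~\ref{lem:commutator}, so $q_U$ is linear by fact (d). As $U$ runs through small balls around the identity of $\Tz^2$, the functionals $q_U$ converge pointwise to $q$. Hence $q$ is linear.
\end{proof}

\subsection{Conclusion of the proof}\label{subsec:end}

\begin{proof}[Proof of Theorem~\ref{thm:selfless}]
As recalled in Subsection~\ref{subsec:F}, the infinite-dimensional unital algebra $A$ is simple, and $\tau$ is its only tracial state. Proposition~\ref{prop:linear} therefore gives $\QT_1(A)=\{\tau\}$. By Theorems~\ref{thm:Z} and~\ref{thm:Rordam}, $A$ has strict comparison by $\{\tau\}$. By Theorem~\ref{thm:Robert}, $(A,\tau)$ is selfless.
\end{proof}

\end{document}
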